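\documentclass[12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title{Inertial Regions in the Smallest}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Synthetic Differential Geometry a point of space-time is surrounded by infinitesimal regions of many shapes and orders. We ask on which of them every gravitational field can be transformed away, in the sense that the metric coincides there with a flat one. For regions containing the first order monad we give a complete answer, in every dimension: it is necessary and sufficient that the Kulkarni--Nomizu multiples of the quadratic equations of the region span all curvature tensors. No further condition appears at higher orders. In four dimensions we find the largest such region. It is the cone over the twisted cubic, whose length in the $k$th order monad is $(k+1)(3k+2)/2$, against $4k+1$ for Fermi's construction. No region does better, even if only vacuum fields are considered. If the region may be adapted to the field, one can use a still larger cone of light rays, and this is optimal for generic curvature among regions containing the first order monad.
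\end{abstract}

\section{Introduction}
The equivalence principle tells us that gravity disappears in a sufficiently small region. It is well understood that the region cannot be an open set, unless space-time is flat there, and that a single point, together with its first derivatives, will always do. Between these extremes lies a wide territory, and it is natural to ask where exactly the principle ceases to hold.

Synthetic Differential Geometry (SDG) \cite{Kock06,Kock09,MoerRey} gives this question a literal meaning, since infinitesimal regions are among its objects. Heller and Kr\'ol \cite{HK} proposed to study gravity on such regions. Their main Proposition, drawn from results of Kock \cite[Propositions 2.4.1 and 3.7.3]{Kock09}, states that a connection is flat exactly when it locally arises from a framing of first order monads, and they read it as the geometric root of the equivalence principle. The Proposition does not say, however, how far such a framing can be made to agree with a given gravitational field. This is the problem we solve in the present paper.

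Some answers are classical. Fermi \cite{Fermi} showed that every metric agrees with a flat one, to first order, along a curve. \'O Raifeartaigh \cite{OR} extended this to submanifolds of higher dimension, but only under a condition on the curvature (see \cite{Iliev} for a full account). Fermi's theorem is still the statement on which recent discussions of the local validity of special relativity rest \cite[Theorem 1]{FW}; an alternative based on bounding tidal accelerations is examined in \cite{Gomes}. From the Janet--Cartan embedding theorem \cite{Janet,Cartan} one also obtains agreement, without derivatives, along an analytic spacelike surface. All these results concern smooth submanifolds. We allow arbitrary infinitesimal regions, and the best of them turn out to be singular. As far as we know, neither a criterion for such regions nor their maximal size has been found before.

In section 2, we describe infinitesimal regions and measure their size. In section 3, we say what it means to remove a metric on a region, and relate this to framings and flat connections. A region on which all metrics can be removed will be called inertial. Section 4 contains the algebra of coordinate changes, including our main tool: an operation which carries solvability from each order to the next.

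In section 5, we prove that a region containing the first order monad is inertial if and only if its second order part is, and reduce this to a finite problem of linear algebra (Theorem 1). In section 6, we show that in four dimensions the largest inertial region is the cone over the twisted cubic (Theorem 2). In section 7, the region is adapted to the field, and the optimum becomes a cone over a quartic curve of light rays (Theorem 3). Comments on the meaning and the limits of these results are gathered in section 8. Three computations are carried out in the Appendix.

\section{Infinitesimal Regions and Their Size}
We work in a non-trivial topos $\cE$ with a commutative $\R$-algebra object $R$ satisfying the Kock--Lawvere axiom for real Weil algebras; any well adapted model will do \cite{Kock06,MoerRey}. Let $n\geq 2$, let $P=\R[x_0,\dots,x_{n-1}]$, let $P_j$ be the space of forms of degree $j$, and let $\m$ be the ideal generated by the variables.

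By a \textit{region} we understand an object
\[
Z=\{x\in R^n \mid f(x)=0 \text{ for all } f\in I\},
\]
where $I$ is an ideal with $\m^{k+1}\subseteq I\subseteq \m$ for some $k$. Thus $Z$ is the spectrum of the Weil algebra $P/I$. The Kock--Lawvere axiom identifies the functions $Z\to R$ with $R\otimes P/I$. The ideal $\m^{k+1}$ gives the $k$th order monad $\cM_k(0)=D_k(n)$, and we write $D(n)$ for $D_1(n)$. The region $Z$ contains $D(n)$ when $I\subseteq\m^2$. By means of a chart, a region is placed at any point of an $n$-dimensional manifold.

Let $I^*$ be the homogeneous ideal spanned by the lowest degree parts of the elements of $I$. The \textit{Hilbert function} and the \textit{length} of $Z$ are
\[
H_Z(j)=\dim (P/I^*)_j, \qquad |Z|=\sum_j H_Z(j)=\dim P/I .
\]
Neither depends on the coordinates. The length is the number of independent Taylor coefficients that a function possesses on $Z$, and it will be our measure of size. For instance, $|D(4)|=5$. The region supplied by Fermi's theorem in $D_k(4)$ has the ideal $(x_1,x_2,x_3)^2+\m^{k+1}$ and length $4k+1$. A smooth surface cuts out of $D_k(4)$ a region of length $(k+1)(k+2)/2$.

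If $Z\supseteq D(n)$, we put
\[
Q(Z)=I^*\cap P_2,
\]
and call this space the \textit{quadrics of $Z$}. It consists of the quadratic parts of the equations of $Z$, and $Z\cap D_2(n)$ has the same quadrics.

\section{Metric and Framing}
A pseudo-Riemannian metric $g$ is a function on pairs of second order neighbours \cite[chapt. 8]{Kock09}. In a chart,
\[
g(y,z)=G_{ab}(y)(z-y)_a(z-y)_b, \qquad z\in\cM_2(y),
\]
with $G$ symmetric and invertible. Repeated tensor indices are summed unless we are listing individual components. We put $\eta=G(0)$; its signature is arbitrary. On each $D_k(n)$ the entries of $G$ are polynomials with coefficients in $R$. We call $g$ \textit{classical} if its Taylor coefficients are real numbers, as they are for an ordinary smooth metric.

We say that $g$ is \textit{removable} on $Z$ if there is a polynomial map $\varphi(x)=x+O(x^2)$, with coefficients in $R$, such that
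\begin{equation}
\label{remove}
G_{ab}=(\varphi^*\eta)_{ab}:=\eta_{cd}\,\partial_a\varphi^c\,\partial_b\varphi^d \quad\text{on } Z.
\end{equation}
A region is \textit{inertial} if every metric is removable on it. The normalisation of $\varphi$ is harmless, since a linear map can be absorbed in $\eta$. Consequently, both notions are invariant under changes of chart. They also pass to subregions.

The map $\varphi$ is invertible on $\bigcup_k D_k(n)$, where it defines the framing
\[
k_y:D(n)\to\cM_1(y),\qquad k_y(d)=\varphi^{-1}(\varphi(y)+d).
\]
The connection $\lambda$ arising from this framing is flat, as in the Proposition of \cite{HK}, and torsion free. Equation (\ref{remove}) ties it to gravity. It is equivalent to
\[
g(y,z)=\eta\big(\varphi(z)-\varphi(y),\,\varphi(z)-\varphi(y)\big), \qquad y\in Z,\ z\in\cM_2(y),
\]
and says that the frames $k_y$, $y\in Z$, all see the same constant metric. For $Z=D(n)$ this is the usual equivalence principle, and $\lambda$ is then the Levi-Civita connection at the origin.\footnote{One could ask instead that $\lambda$ be the Levi-Civita connection at all points of $Z$. If $Z$ contains a copy of $D(2)$ spanned by $u$ and $v$, this forces the curvature operator of the pair $u,v$ to vanish. That requirement therefore cannot be met for all metrics on any region which leaves a curve.}

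A word on logic is needed. For $Z\subseteq D_k(n)$, only terms of $\varphi$ of degree at most $k+1$ matter, so (\ref{remove}) is a finite system of polynomial equations. Our existence proofs use only ring operations, the matrix $\eta^{-1}$, and fixed real linear maps chosen externally. They work over any commutative $\R$-algebra and are valid in $\cE$. For non-existence we use classical metrics. If, for such a metric, the system has no complex solution, then by the Nullstellensatz $1$ is a polynomial combination of its equations, and a solution in $R$ would give $0=1$. Hence a classical metric removable in $\cE$ is removable with complex coefficients.

\section{Curvature and Changes of Coordinates}
Let $S_j$ be the space of symmetric tensors $h=h_{ab}\,dx_adx_b$ with $h_{ab}\in P_j$. We write $S=S_0$, and identify it with $P_2$ through symmetric matrices. To first approximation, a change of coordinates acts on a metric by the Killing operator, which assigns to a one-form $\xi=\xi_adx_a$ the tensor
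\[
L\xi=d\xi_a\,dx_a,\qquad (L\xi)_{ab}=\tfrac12(\partial_a\xi_b+\partial_b\xi_a).
\]
For a homogeneous ideal $J$ we define
\[
N_j(J)=\{L\xi\mid \xi_a\in P_{j+1}\}+J_j\cdot S,\qquad C_j(J)=S_j/N_j(J).
\]
The space $C_j(J)$ holds the obstructions of order $j$. Enlarging $J$ replaces it by a quotient.

Let $\cK$ be the space of algebraic curvature tensors. It has dimension $n^2(n^2-1)/12$ and is irreducible under $GL(n,\R)$, being the Schur module of shape $(2,2)$ \cite{FH}. The Kulkarni--Nomizu product of $q,h\in S$ is the element
\[
(q\wedge h)_{abcd}=q_{ac}h_{bd}+q_{bd}h_{ac}-q_{ad}h_{bc}-q_{bc}h_{ad}
\]
of $\cK$; let us notice that $q\wedge h=h\wedge q$. For a subspace $Q\subseteq S$, we denote by $Q\wedge S$ the span of the products $q\wedge h$ with $q\in Q$. The linearised curvature is
\[
\rho(h)_{abcd}=\tfrac12(\partial_b\partial_ch_{ad}+\partial_a\partial_dh_{bc}-\partial_a\partial_ch_{bd}-\partial_b\partial_dh_{ac}).
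\]
The first lemma is the standard algebra of normal coordinates.

\medskip
\textbf{Lemma 1.} \textit{For every $J$ we have $C_1(J)=0$, and $\rho$ induces an isomorphism $C_2(J)\cong\cK/(J_2\wedge S)$.}

For $h\in S_1$, the one-form $\xi_a=\frac12(\partial_bh_{ac}+\partial_ch_{ab}-\partial_ah_{bc})x_bx_c$ satisfies $L\xi=h$. In degree two, $\rho L=0$, and $\rho$ is onto, since it sends $-\frac13\cR_{acbd}x_cx_d\,dx_adx_b$ to $\cR\in\cK$. The operator $L$ is injective on cubic one-forms, because second derivatives of $\xi$ are combinations of first derivatives of $L\xi$. The identity
\[
n\binom{n+2}{3}+\frac{n^2(n^2-1)}{12}=\binom{n+1}{2}^2
\]
now shows that the kernel of $\rho$ on $S_2$ is exactly the image of $L$. Finally, $\rho(qh)=-q\wedge h$ for $q\in P_2$ and $h\in S$. $\Box$
\medskip

At every higher order a new covariant derivative of the curvature enters, and one would expect a new obstruction with it. The next lemma shows that all of them are generated by the first one. For a linear form $\ell=\ell_ax_a$ and $h\in S_{j-1}$, we define $\ell*h\in S_j$ by\footnote{In the language of representation theory, this formula realises a Pieri map between Schur modules with two rows; for such maps in general see \cite{SW}. What matters here is that it respects the ideal $J$.}
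\begin{equation}
\label{star}
(\ell*h)_{ab}=(j-1)\,\ell\,h_{ab}+\ell_a\,x_ch_{cb}+\ell_b\,x_ch_{ca}.
\end{equation}

\textbf{Lemma 2.} \textit{Let $j\geq3$. Then $\ell*N_{j-1}(J)\subseteq N_j(J)$, and the tensors $\ell*h$ span $S_j$. Hence $C_j(J)$ is spanned by $P_1*C_{j-1}(J)$. In particular, $C_{j-1}(J)=0$ implies $C_j(J)=0$.}

If the entries of $h$ lie in $J$, so do those of $\ell*h$. Let now $h=L\xi$, with $\xi_a\in P_j$, and put $\sigma=x_c\xi_c$. Euler's identity gives
\[
2x_ch_{cb}=j\,\xi_b+x_c\partial_b\xi_c=(j-1)\xi_b+\partial_b\sigma .
\]
Substituting this in (\ref{star}), we obtain
\[
\ell*L\xi=L\big((j-1)\,\ell\,\xi+\sigma\,d\ell\big),
\]
which proves the first assertion.

For the second, write a given $f\in S_j$ as $f_{ab}=x_cA_{abc}$, where $A_{abc}=\partial_cf_{ab}/j$. For an array $A$ symmetric in its first two indices, the cyclic sum $(\Sigma A)_{abc}=A_{abc}+A_{bca}+A_{cab}$ is totally symmetric. Therefore
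\[
B=\frac1{j-2}\Big(A-\frac{\Sigma A}{j+1}\Big)
\]
is symmetric in its first two indices, and satisfies $\Sigma B=\Sigma A/(j+1)$ and $(j-2)B+\Sigma B=A$. Let $B^{(c)}\in S_{j-1}$ have the entries $B_{abc}$. Then
\[
\sum_c(x_c*B^{(c)})_{ab}=x_c\big((j-1)B_{abc}+B_{cba}+B_{cab}\big)=x_cA_{abc}=f_{ab}. \quad\Box
\]

It remains to pass from the linear problem to equation (\ref{remove}). From now on, $\cR$ denotes the curvature tensor of $g$ at the origin, with all indices lowered.

\medskip
\textbf{Lemma 3.} \textit{Let $Z\supseteq D(n)$ have the ideal $I$ and the quadrics $Q$. If $g$ is removable on $Z$, then $\cR\in R\otimes(Q\wedge S)$. If $C_3(I^*)=0$, the converse is also true. The same holds with $\C$ in place of $R$.}

We suppress the extension of scalars. The coordinate formula for curvature shows that, if two metrics differ by $v=O(x^2)$, their curvature tensors at the origin differ by $\rho(v_2)$, where $v_2$ is the quadratic part of $v$. It also shows that $\varphi^*\eta$ has no curvature. Both facts are polynomial identities in the Taylor coefficients and in $\eta^{-1}$, and so hold over any $\R$-algebra. Thus
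\begin{equation}
\label{curv}
G-\varphi^*\eta=v=O(x^2)\quad\text{implies}\quad \cR=\rho(v_2).
\end{equation}
If $\varphi$ removes $g$, the entries of $v$ lie in $I\subseteq\m^2$. Those of $v_2$ then lie in $Q$, and $\cR\in Q\wedge S$.

For the converse we correct $\varphi$ order by order, starting from $\varphi(x)=x$. Suppose that, for some $j\geq1$,
\[
G-\varphi^*\eta=u+v,
\]
where the entries of $u$ lie in $I$ and those of $v$ in $\m^j$. Suppose also that the part $v_j$ of degree $j$ lies in $N_j(I^*)$. Using a fixed linear splitting, we write
\[
v_j=L\xi+\sum_i f_ih_i,
\]
where the $f_i$ form a basis of $I^*_j$ and $h_i\in S$. Each $f_i$ is the lowest part of some $F_i\in I$. Replacing $\varphi^c$ by $\varphi^c+\frac12\eta^{ca}\xi_a$ changes $\varphi^*\eta$ by $L\xi$ modulo $\m^{j+1}$. If we also add $\sum F_ih_i$ to $u$, the new remainder $v$ has its entries in $\m^{j+1}$.

The step $j=1$ is possible by Lemma 1, and leaves $u=0$. The step $j=2$ is possible by (\ref{curv}), Lemma 1 and the assumption on $\cR$. All later steps are possible by Lemma 2. After finitely many of them the entries of $v$ lie in $I$. $\Box$

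\section{The Principle of Equivalence on a Region}
We can now describe all the regions to which the equivalence principle extends from the first order monad.

\medskip
\textbf{Theorem 1.} \textit{Let $n\geq2$ and let $Z\supseteq D(n)$ be a region. Fix any classical metric $g_0$ whose curvature at the origin is not zero. The following conditions are equivalent:}
\begin{enumerate}
\item[(a)] \textit{$Z$ is inertial;}
\item[(b)] \textit{$Z\cap D_2(n)$ is inertial;}
\item[(c)] \textit{$Q(Z)\wedge S=\cK$;}
\item[(d)] \textit{the pull-back of $g_0$ by every $A\in GL(n,\R)$ is removable on $Z$.}
\end{enumerate}

Clearly, (a) implies (b) and (d). Assume (b) or (d). Since $Z$ and $Z\cap D_2(n)$ have the same quadrics, Lemma 3, applied over $\C$, shows that $Q(Z)\wedge S$ contains the whole $GL(n,\R)$-orbit of the curvature of $g_0$. By irreducibility this orbit spans $\cK$, and (c) follows. If (c) holds, then $C_2(I^*)=0$ by Lemma 1, and $C_3(I^*)=0$ by Lemma 2. Lemma 3 then removes every metric. $\Box$
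\medskip

Condition (c) asks whether one real matrix has full rank. It involves neither the order of $Z$ nor the signature of the metric. It is the surjectivity of the linearised Gauss equation, familiar from the theory of isometric embeddings \cite{BBG}, with the quadrics of $Z$ in the place of second fundamental forms.

The criterion is sensitive to shape. The infinitesimal cube $D^4$, defined by $x_0^2=\dots=x_3^2=0$, is not inertial, because $(q\wedge h)_{0123}=0$ for every diagonal $q$. On the other hand, much larger regions can be inertial, as the following example shows.

\medskip
\textbf{Lemma 4.} \textit{Let $n\geq3$, and let $J$ be the ideal of the rational normal curve in $\mathbb{P}^{n-1}$, generated by the quadrics $x_ax_b-x_cx_d$ with $a+b=c+d$. Then $J_2\wedge S=\cK$.}
\medskip

The proof is given in Appendix A.1. By Theorem 1, the region with the ideal $J+\m^{k+1}$ is inertial for every $k$. Its Hilbert function is $(n-1)j+1$ for $j\leq k$.

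\section{The Largest Inertial Region}
From now on $n=4$. The ideal $J$ of Lemma 4 is then that of the twisted cubic, and it defines the regions
\[
T_k=\{x\in D_k(4)\mid x_0x_2=x_1^2,\ \ x_1x_3=x_2^2,\ \ x_0x_3=x_1x_2\}.
\]
We compare them with all regions, whether or not they contain $D(4)$.

\medskip
\textbf{Theorem 2.} \textit{For every $k\geq1$ the region $T_k$ is inertial, and $|T_k|=(k+1)(3k+2)/2$. Conversely, let $Z\subseteq D_k(4)$ be inertial, or merely such that every classical Ricci-flat Lorentzian metric is removable on it. Then}
\[
H_Z(j)\leq3j+1\ \ \textit{for all } j,\qquad |Z|\leq\frac{(k+1)(3k+2)}2 .
\]
\textit{For $k\geq3$, the inertial regions of this maximal length are exactly those for which $I^*=J+\m^{k+1}$ after a real linear change of coordinates.}

The first assertion has already been proved. For the bound we distinguish three cases. If $H_Z(1)\leq2$, then $H_Z(j)\leq j+1$ and there is nothing to show.

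Let $H_Z(1)=3$. After a change of chart, $I=(x_0)+I'$ with $I'\subseteq\R[x_1,x_2,x_3]$. If $I'$ has an element of order at most three, its initial ideal contains a non-zero cubic, and
\[
H_Z(j)\leq\binom{j+2}2-\binom{j-1}2=3j\qquad(j\geq1).
\]
Otherwise $Z$ contains the region $\{x\in D_3(4)\mid x_0=0\}$. In Appendix A.2 we exhibit a polynomial Riemannian metric $\gamma$ in three variables such that no classical metric inducing $\gamma$ on $x_0=0$ is removable on this region. By the Campbell--Magaard theorem, with a timelike extra dimension \cite{AL,DR}, every analytic Riemannian three-metric is locally induced on a spacelike hypersurface of an analytic Ricci-flat Lorentzian four-manifold. This contradicts our assumption.\footnote{If $Z$ is assumed inertial, the metric $-dx_0^2+\gamma$ suffices and the embedding theorem is not needed.}

Let finally $H_Z(1)=4$, so that $Z\supseteq D(4)$, and put $Q=Q(Z)$. Condition (d) of Theorem 1 holds for the Schwarzschild metric, hence $Q\wedge S=\cK$. This has two consequences. First, $\dim Q\geq3$: the space $\cK$ has dimension $20$, whereas two quadrics give at most $19$ dimensions, in view of $q_1\wedge q_2=q_2\wedge q_1$. Second, the quadrics of $Q$ do not all vanish on a complex two-plane. For if $u,v$ spanned such a plane, every curvature tensor would vanish on $(u,v,u,v)$, which is false. In particular, $Q$ has no common linear factor.

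Any space of quadrics of dimension at least two without a common linear factor contains a coprime pair. Indeed, take $q_1\neq0$, and choose $q_2$ outside the proper subspaces of quadrics divisible by an irreducible factor of $q_1$. Take such a pair in $Q$, and a third independent element $q_3\in Q$. The complete intersection $B=P/(q_1,q_2)$ has $\dim B_j=4j$ for $j\geq1$. It is Cohen--Macaulay, and therefore free over a polynomial subring $\R[\ell,\ell']$ generated by two linear forms \cite[chapt. 18]{Eisenbud}. Since $q_3\neq0$ in $B$, it follows that $\dim q_3B_{j-2}\geq j-1$ for $j\geq2$. Thus
\begin{equation}
\label{bound}
H_Z(j)\leq\dim(B/q_3B)_j\leq4j-(j-1)=3j+1 .
\end{equation}
Summing over $j\leq k$ gives the bound on the length.

Suppose now that $k\geq3$ and the length is maximal, so that $H_Z(j)=3j+1$ for all $j\leq k$. For $j=1,2$ this gives $Z\supseteq D(4)$ and $\dim Q=3$. For $j=3$ it gives $\dim q_3B_1=2$, so two independent linear forms annihilate $q_3$ in $B$. Hence $\dim q_3B_{j-2}\leq j-1$ for every $j\geq 2$, and $P/(Q)$ has the Hilbert function $3j+1$ in all degrees. The one-dimensional components of the complex projective scheme defined by $Q$ thus have total degree three, counted with multiplicities. None of them is a line, by the second consequence above. There is therefore just one, an irreducible cubic. If it lay in a plane, all quadrics of $Q$ would vanish on this plane, which is again excluded. So it is a twisted cubic \cite[Lecture 18]{Harris}, and by dimension $Q$ consists of all the quadrics through it.

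This curve is defined over $\R$, and has a real point because its degree is odd. It is thus a real projective line embedded by a basis of the binary cubics, and a real linear map carries $Q$ to $J_2$. Now $I^*\supseteq J+\m^{k+1}$, with equality since the Hilbert functions agree. Conversely, a region with this initial ideal has the length of $T_k$, and is inertial by Theorem 1 and Lemma 4. $\Box$

\section{A Cone of Light Rays}
An inertial region has to serve all fields at once. An observer who knows the curvature may do better by orienting the region suitably. Let us consider two diagonal real quadrics
\begin{equation}
\label{pencil}
q=\sum_a\alpha_ax_a^2,\qquad q'=\sum_a\beta_ax_a^2,\qquad \alpha_a\beta_b\neq\alpha_b\beta_a\ \text{ for } a\neq b .
\end{equation}
They are coprime and meet in a smooth elliptic quartic curve. For $k\geq 2$, put
\[
E_k=\{x\in D_k(4)\mid q(x)=q'(x)=0\}.
\]
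Then $H_{E_k}(j)=4j$ for $1\leq j\leq k$, and $|E_k|=2k^2+2k+1$. By Theorem 2 this region is too large to be inertial. It fails, however, by just two numbers, whatever the value of $k$.

\medskip
\textbf{Theorem 3.} \textit{Let $k\geq2$.}
\begin{enumerate}
\item[(i)] \textit{A metric is removable on $E_k$ if and only if $\cR_{0123}=\cR_{0231}=0$.}
\item[(ii)] \textit{For a classical Lorentzian metric, every real unit timelike vector $e_0$ at the origin belongs to an orthonormal frame in which these two components vanish.}
\item[(iii)] \textit{Let $g$ be classical, and suppose that $\cR$ is not a single Kulkarni--Nomizu product and does not vanish on any hyperplane. These conditions hold for an open dense set of curvature tensors. If $g$ is removable on a region $Z$ with $D(4)\subseteq Z\subseteq D_k(4)$, then $H_Z(j)\leq4j$ for $j\geq1$, and $|Z|\leq|E_k|$.}
\end{enumerate}

In Appendix A.3 we show that the Kulkarni--Nomizu multiples of $q$ and $q'$ span the subspace $\cR_{0123}=\cR_{0231}=0$ of $\cK$, and that $C_3((q,q'))=0$. Assertion (i) then follows from Lemma 3.

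For (ii), complete $e_0$ to an orthonormal frame and consider the spatial tensor $\frac12\varepsilon_{jlm}\cR_{0ilm}$, where $i,j,l,m\in\{1,2,3\}$. Its diagonal entries are $\cR_{0123}$, $\cR_{0231}$ and $\cR_{0312}$, and their sum is zero by the Bianchi identity. A traceless quadratic form on a Euclidean space vanishes on some unit vector, and remains traceless on the orthogonal complement of that vector. By induction it vanishes on all vectors of an orthonormal basis. A rotation of the spatial axes thus makes the three entries zero.

For (iii), Lemma 3 gives $\cR\in Q\wedge S$, where $Q=Q(Z)$. Since $\cR$ is not a single product, $\dim Q\geq2$. If $Q$ had a common linear factor, $\cR$ would vanish on the kernel of that factor. As in section 6, $Q$ therefore contains a coprime pair, whence $H_Z(j)\leq4j$. The single products form a semialgebraic set of dimension at most $19$. The tensors vanishing on some hyperplane form one of dimension at most $14+3$. Both are nowhere dense in $\cK$. $\Box$
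\medskip

The same two components are known to obstruct the existence of orthogonal coordinates with a prescribed frame \cite{DY}. In our case they are the only obstruction.

The region $E_k$ can be given a direct physical meaning. Take Riemann normal coordinates based on the frame in (ii), and choose
\[
q=-x_0^2+x_1^2+x_2^2+x_3^2,\qquad q'=\mu_1x_1^2+\mu_2x_2^2+\mu_3x_3^2,
\]
where the $\mu_i$ are distinct, non-zero and not all of one sign. Condition (\ref{pencil}) holds, and the cone $q=q'=0$ is made of the light rays whose directions trace a spherical conic on the observer's sky. Along this cone the gravitational field can be transformed away to every order.

\section{Order, Shape and Size}
It is often said that the equivalence principle is a first order statement, because curvature appears at the second order. Theorem 1 gives a finer picture. Curvature does prevent us from removing gravity on the whole of $D_2(n)$. But once the shape of a region is such that curvature can be absorbed on it, the derivatives of curvature are absorbed as well, and the order of the region is unlimited. The whole decision is made at the second order.

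The largest regions in $D_k(4)$ compare with the earlier ones as follows.
\begin{center}
\begin{tabular}{lcc}
region & length & $k=3$\\ \hline
first order monad & $5$ & $5$\\
Fermi's neighbourhood of a curve & $4k+1$ & $13$\\
Janet--Cartan surface & $(k+1)(k+2)/2$ & $10$\\
$T_k$ (optimal for all fields) & $(k+1)(3k+2)/2$ & $22$\\
$E_k$ (oriented according to the field) & $2k^2+2k+1$ & $25$
\end{tabular}
\end{center}
The cube $D^4$, of length $16$, is not inertial, so size alone does not decide the matter. Nor does imposing Einstein's vacuum equations help: by Theorem 1(d), a single curved solution, turned into all possible positions, tests a region containing the monad as severely as all metrics together.

The results have a counterpart outside the topos. For the two cones, the corrections made in the proof of Lemma 3 do not depend on $k$, and so define a formal power series. By Borel's theorem it is the Taylor series of a smooth chart. Hence, around any point of an ordinary smooth space-time, there is a flat metric which differs from the given one by $O(|x|^N)$, for every $N$, on the real cone over the twisted cubic. The same holds on the cone of light rays of section 7.

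We have not shown that the two metrics can be made equal on a finite piece of either cone; in particular, we do not know whether the series can be chosen convergent for analytic metrics. For regions that do not contain the first order monad we have proved the bound of Theorem 2, but no criterion. Their study includes the formal isometric embedding problem. Finally, our statements concern the metric. How the equations of matter behave on these regions is a separate question.

\appendix
\section{Appendix}

\subsection{Rational Normal Curves}
We prove Lemma 4, that is, $C_2(J)=0$. Through Hermite reciprocity, this can be seen as a case of the surjectivity theorem of Abdesselam and Chipalkatti \cite{AC}, but a direct argument is short. Put $e=n-1\geq2$.

By the definition of $J$, the class of $x_ax_b\,dx_cdx_d$ in $C_2(J)$ depends on $a,b$ only through $a+b$. By Lemma 1 and $q\wedge h=h\wedge q$, it does not change when the two pairs of indices are exchanged. We may thus denote it by $[s,t]=[t,s]$, where $s=a+b$ and $t=c+d$. The tensor $L(x_ax_bx_c\,dx_d)$ gives
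\begin{equation}
\label{cyclic}
[a+b,c+d]+[a+c,b+d]+[b+c,a+d]=0 .
\end{equation}
Fix $w=s+t$, and write $[s,t]=F(|s-t|)$. Choosing $a-b$ and $c-d$ in $\{0,1\}$, we obtain from (\ref{cyclic})
\begin{equation}
\label{three}
[s,t]=
\begin{cases}
-2F(1) & \text{if $w$ is odd},\\
-2F(0) & \text{if $s$ and $t$ are even},\\
-F(0)-F(2) & \text{if $s$ and $t$ are odd}.
\end{cases}
\end{equation}
It suffices to show that the right-hand sides vanish.

If $w$ is odd, taking $|s-t|=1$ gives $3F(1)=0$. If $w=4p$, the pair $(2p,2p)$ gives $3F(0)=0$. If odd pairs occur at all for this $w$, then $(2p+1,2p-1)$ is one of them, and gives $2F(2)=-F(0)=0$. If $w=4p+2$, then $p+1\leq e$, and the pair $(2p+2,2p)$ gives $F(2)=-2F(0)$. Since $e\geq2$, at least one of the quadruples $(p+1,p+1,p+1,p-1)$ and $(p,p,p,p+2)$ has its entries between $0$ and $e$. For that quadruple, (\ref{cyclic}) reads $3F(2)=0$. In all cases (\ref{three}) gives $[s,t]=0$. $\Box$

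\subsection{A Metric Not Removable on a Hyperplane}
Let
\[
\gamma=(1+x_1x_2^2)\,dx_1^2+(1+x_2x_3^2)\,dx_2^2+(1+x_3x_1^2)\,dx_3^2 .
\]
Modulo quadratic terms, its curvature is obtained by applying $\rho$ to the cubic part. The only independent non-zero components are then
\[
\cR^\gamma_{1212}=-x_1,\qquad \cR^\gamma_{2323}=-x_2,\qquad \cR^\gamma_{3131}=-x_3 .
\]
For constant vectors $u,v\in\C^3$, with $p_{ab}=u_av_b-u_bv_a$, we have
\begin{equation}
\label{sect}
\cR^\gamma(u,v,u,v)=-(x_1p_{12}^2+x_2p_{23}^2+x_3p_{31}^2)+O(x^2).
\end{equation}
The linear term is not zero if $u$ and $v$ are independent.

Suppose that a classical metric inducing $\gamma$ on $x_0=0$ is removable on $\{x\in D_3(4)\mid x_0=0\}$. By section 3, we may take $\varphi$ with complex coefficients. Its restriction to $x_0=0$ is a formal hypersurface in the flat space $(\C^4,\eta)$, whose induced metric agrees with $\gamma$ through degree three. The two curvature tensors therefore agree through degree one. The induced metric is non-degenerate, so the hypersurface has a unit normal and a second fundamental form $b$, both given by complex power series. The Gauss equation yields
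\[
\cR^\gamma=\tfrac12\,b\wedge b+O(x^2).
\]
Since $\cR^\gamma(0)=0$, all $2\times2$ minors of $b(0)$ vanish, and the kernel of $b(0)$ contains two independent vectors $u,v$. But then $b(u,u)b(v,v)-b(u,v)^2=O(x^2)$, contrary to (\ref{sect}). $\Box$

\subsection{Two Diagonal Quadrics}
Let $Q$ be the span of the quadrics (\ref{pencil}), and let $J=(q,q')$. In this subsection repeated indices are not summed.

\textit{Degree two.} As coordinates on $\cK$ we take $\cR_{0123}$ and $\cR_{0231}$, the twelve components $\cR_{abac}$ with $b<c$ and $a\neq b,c$, and the six components $\cR_{abab}$ with $a<b$. For $\cR=q\wedge h+q'\wedge h'$ the first two vanish, while
\begin{align*}
\cR_{abac}&=\alpha_ah_{bc}+\beta_ah'_{bc},\\
\cR_{abab}&=\alpha_ah_{bb}+\alpha_bh_{aa}+\beta_ah'_{bb}+\beta_bh'_{aa}.
\end{align*}
For fixed $b,c$, the first line gives two equations for $h_{bc}$ and $h'_{bc}$, with non-zero determinant by (\ref{pencil}).

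The second line involves only diagonal entries, and we claim that it also takes arbitrary values. A linear functional vanishing on its image is a symmetric $4\times4$ matrix with zero diagonal which annihilates the vectors $\alpha$ and $\beta$. It defines a quadratic form on the plane $\R^4/\langle\alpha,\beta\rangle$, vanishing on the images of the four basis vectors. By (\ref{pencil}) these images are pairwise independent, so the form is zero. Hence $Q\wedge S$ is the subspace $\cR_{0123}=\cR_{0231}=0$.

\textit{Degree three.} To each monomial tensor we assign its parity in $(\mathbb{Z}/2)^4$, by counting the occurrences of each index, in $x_a$ and $dx_a$ alike. The operator $L$ and multiplication by $q$ or $q'$ preserve parity, and $x_c\,*$ changes its $c$th entry. By the above, $C_2(J)$ is concentrated in parity $(1,1,1,1)$. By Lemma 2, $C_3(J)$ is concentrated in the parities with exactly one zero. Condition (\ref{pencil}) is symmetric in the indices, so it is enough to treat $(0,1,1,1)$.

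For $\{a,b,c\}=\{1,2,3\}$ put
\[
u_a=x_0^2x_a\,dx_bdx_c,\qquad v_a=x_a^3\,dx_bdx_c .
\]
The remaining monomials of this parity are expressed through these six, modulo the image of $L$, by the successive use of
\begin{align*}
L(x_a^3x_c\,dx_b)&=3x_a^2x_c\,dx_adx_b+v_a,\\
L(x_a^2x_bx_c\,dx_a)&=2x_ax_bx_c\,dx_a^2+x_a^2x_c\,dx_adx_b+x_a^2x_b\,dx_adx_c,\\
L(x_0^2x_bx_c\,dx_a)&=2x_0x_bx_c\,dx_0dx_a+u_b+u_c,\\
L(x_0x_1x_2x_3\,dx_0)&=x_1x_2x_3\,dx_0^2+\textstyle\sum_{a=1}^3x_0x_bx_c\,dx_0dx_a .
\end{align*}
Multiply an element $\sum_m\kappa_mx_m^2$ of $Q$ by $x_a\,dx_bdx_c$. With the help of the first identity we find, in $C_3(J)$,
\begin{equation}
\label{last}
\kappa_0u_a+\kappa_av_a-\tfrac13(\kappa_bv_b+\kappa_cv_c)=0 .
\end{equation}
For the element $\beta_0q-\alpha_0q'$ we have $\kappa_0=0$ and $\kappa_1\kappa_2\kappa_3\neq0$. Equation (\ref{last}) then reads $4\kappa_av_a=\tau$, where $\tau=\kappa_1v_1+\kappa_2v_2+\kappa_3v_3$. Summing over $a$ gives $4\tau=3\tau$, so all $v_a$ vanish. Taking next an element of $Q$ with $\kappa_0\neq0$, we see that all $u_a$ vanish. Thus $C_3(J)=0$. $\Box$

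\end{document}
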